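\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title{Kim's conjectures for the $600$-cell and $120$-cell numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every positive integer is a sum of at most $125$ of the $600$-cell numbers and of at most $606$ of the $120$-cell numbers. Both bounds are sharp, as conjectured by H.~K.~Kim. We also show that every large integer is a sum of at most eleven $16$-cell numbers, which is within one of the truth, and that the number of summands needed for a regular polytope is not bounded by any fixed multiple of its number of vertices.
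\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Cauchy, stated without proof by Fermat, $m$ polygonal numbers of order $m$ suffice to represent any positive integer. In 1843 Pollock proposed analogous statements for the five Platonic solids. The case of the cube is the theorem of Wieferich and Kempner. Basak, Dong, Saettone, and Zaharescu \cite{BDSZ} recently settled the icosahedral and dodecahedral cases, in corrected form. The octahedral case is known for large integers by work of Brady \cite{Brady}, and the tetrahedral case is open.

Kim \cite{Kim} extended the problem to all dimensions. To a regular polytope $\Pi$ of dimension $d$ he attached an integer-valued polynomial $f_\Pi$ of degree $d$ such that $f_\Pi(0)=0$, $f_\Pi(1)=1$, and $f_\Pi(2)$ is the number $V(\Pi)$ of vertices. By a \emph{value} of $f_\Pi$ we always mean a number $f_\Pi(x)$ with $x\in\N_0$. Let $g(\Pi)$ be the least $s$ for which every positive integer is a sum of $s$ values, and let $G(\Pi)$ be the least $s$ for which every sufficiently large integer is such a sum. For the simplex $\alpha^d$ and the cross-polytope $\beta^d$ one has
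\begin{equation}\label{eqn:families}
f_{\alpha^d}(x)=\binom{x+d-1}{d},\qquad \sum_{x\geq 0}f_{\beta^d}(x)z^x=\frac{z(1+z)^{d-1}}{(1-z)^{d+1}},
\end{equation}
and the hypercube gives the $d$-th powers. Write $C_k$ for the regular $4$-polytope with $k$ facets, so that $C_{16}=\beta^4$, and abbreviate $f_k:=f_{C_k}$. Then
\begin{align*}
f_{16}(x)&=\tfrac13\left(x^4+2x^2\right), & f_{600}(x)&=\tfrac16\left(145x^4-280x^3+179x^2-38x\right),\\
f_{24}(x)&=3x^4-4x^3+2x^2, & f_{120}(x)&=\tfrac12\left(261x^4-504x^3+283x^2-38x\right).
\end{align*}
On the basis of computations, Kim conjectured that the three exceptional polytopes satisfy $g(C_{24})=28$, $g(C_{600})=125$, and $g(C_{120})=606$. Earlier work concerns large integers only. Results of Hua and Mit'kin give $G(\Pi)\leq 16$ in dimension four (see the introduction of \cite{Brady}), and Dong, Nguyen, and Zaharescu \cite{DNZ} obtained asymptotic formulas for the number of representations. The first two parts of our main theorem prove two of Kim's three conjectures.

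\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item We have $g(C_{600})=125$, and $839$ is the only integer which needs $125$ summands.
\item We have $g(C_{120})=606$, and $4799$ is the only integer which needs $606$ summands.
\item We have $10\leq G(C_{16})\leq 11$.
\item Suppose that $d\geq 2$ is divisible by each of $1,2,\dots,J$, and put $H_J:=\sum_{j=1}^J 1/j$. Then $g(\alpha^d)\geq dH_J$. If also $2d\geq 5J^3$, then $g(\beta^d)\geq 2dH_J-5J^3$.
\end{enumerate}
\end{theorem}

\begin{remarks}
\leavevmode
\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item Together with Cauchy's theorem and \cite{BDSZ}, parts (1) and (2) determine $g(\Pi)$ for every regular convex polytope whose symmetry group is not crystallographic.

\item The proofs of parts (1) and (2) are elementary and need no computer. The construction with $96$ summands goes back to Maillet \cite{Maillet}, who represented large integers by $96$ values of a quartic and a bounded number of units. We make it explicit, and we reach the resulting threshold by the classical method of ascent (see \cite{Dickson}). Part (3) adapts the method of Kawada and Wooley \cite{KW} for sums of eleven fourth powers.

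\item We do not prove the conjecture $g(C_{24})=28$. Our construction uses too many summands for that case.
\end{enumerate}
\end{remarks}

For polygons one has $g(\Pi)=V(\Pi)$, and Pollock's conjectures predicted $V(\Pi)+1$ summands. In parts (1) and (2) the ratio $g(\Pi)/V(\Pi)$ is again close to $1$, and for hypercubes it tends to $1$ by the known results on Waring's problem. Part (4) shows that this pattern breaks down in the other two infinite families.

\begin{corollary}\label{cor:vertices}
As $d\to\infty$ through the factorials, both $\Pi=\alpha^d$ and $\Pi=\beta^d$ satisfy
\[
g(\Pi)\geq (1-o(1))\,V(\Pi)\log\log d.
\]
\end{corollary}

For comparison, Nechaev \cite{Nechaev} proved that $d\leq g(\alpha^d)\ll d\log d$.

Section \ref{sec:prelim} contains the identities and lemmas on which the upper bounds rest. The $600$-cell and the $120$-cell are treated in Section \ref{sec:exceptional}, and the $16$-cell in Section \ref{sec:sixteen}. Section \ref{sec:larged} proves Theorem \ref{thm:main} (4) and Corollary \ref{cor:vertices}.

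\section{Preliminaries}\label{sec:prelim}

We need the following form of Cauchy's lemma, which describes sums of four squares on a hyperplane. A proof, under the weaker hypothesis $3c<b^2+2b+4$ in place of $3c\leq b^2$, is given in \cite{Nathanson}.

\begin{lemma}[Cauchy]\label{lem:Cauchy}
If $b$ and $c$ are odd positive integers with $b^2/4<c\leq b^2/3$, then there exist $m_1,\dots,m_4\in\N_0$ with $\sum m_i=b$ and $\sum m_i^2=c$.
\end{lemma}

Liouville's identity transfers this statement to quartic polynomials.

\begin{lemma}\label{lem:96}
Let $f$ be a quartic polynomial with leading coefficient $A$, and let $a\in\N$. If $b$ and $c$ are odd positive integers with $b\leq a^2$ and $b^2/4<c\leq b^2/3$, then
\[
96f(a)+6f''(a)b+12Ac
\]
is a sum of $96$ values of $f$.
\end{lemma}

\begin{proof}
Let $m\in\N_0$ with $2m\leq a^2$. By Lagrange's theorem we may write $m=x_1^2+\dots+x_4^2$. Let $y$ run over the $24$ integers $\pm x_i\pm x_j$ with $i<j$, counted with multiplicity. Then $|y|\leq\sqrt{2m}\leq a$, the odd power sums of the $y$ vanish, and
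\[
\sum y^2=4\sum_{i<j}\left(x_i^2+x_j^2\right)=12m,\qquad
\sum y^4=4\sum_{i<j}\left(x_i^4+6x_i^2x_j^2+x_j^4\right)=12m^2 .
\]
By Taylor's formula,
\begin{equation}\label{eqn:block}
24f(a)+6f''(a)m+12Am^2=\sum_y f(a+y),
\end{equation}
and this is a sum of $24$ values of $f$.

Now take $m_1,\dots,m_4$ from Lemma \ref{lem:Cauchy}. The Cauchy--Schwarz inequality gives
\[
(b-m_i)^2\leq 3\left(c-m_i^2\right)\leq b^2-3m_i^2,
\]
so $2m_i\leq b\leq a^2$. Adding \eqref{eqn:block} for $m=m_1,\dots,m_4$ proves the lemma.
\end{proof}

For the ascent, fix an integer $n_0$ and a function $f:\N_0\to\N_0$ with $f(0)=0$ whose differences $f(x)-f(x-1)$ are positive and increasing. Call a pair $(s,L)$ \emph{admissible} if every integer in $[n_0,n_0+L)$ is a sum of $s$ values of $f$.

\begin{lemma}\label{lem:ascent}
If $(s,L)$ is admissible and $x\in\N$ satisfies $f(x)-f(x-1)\leq L$, then $(s+1,L+f(x))$ is admissible.
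\end{lemma}

\begin{proof}
For $0\leq y\leq x$, every integer in $[n_0+f(y),\,n_0+f(y)+L)$ is a sum of $s+1$ values. Since $f(y)-f(y-1)\leq L$ for $1\leq y\leq x$, the union of these intervals is $[n_0,\,n_0+f(x)+L)$.
\end{proof}

\section{The $600$-cell and the $120$-cell}\label{sec:exceptional}

Throughout this section $f$ is $f_{600}$ or $f_{120}$, and $A$ is its leading coefficient, that is, $145/6$ or $261/2$. The first values are as follows.
\[
\begin{array}{c|rrrrrrrr}
x&1&2&3&4&5&6&7&8\\ \hline
f_{600}(x)&1&120&947&3652&9985&22276&43435&76952\\
f_{120}(x)&1&600&4983&19468&53505&119676&233695&414408
\end{array}
\]
Inspection of the coefficients shows that for real $x\geq 1$ both polynomials satisfy
\begin{equation}\label{eqn:bounds}
\begin{gathered}
Ax^3(x-2)\leq f(x)\leq Ax^4,\qquad 0<f'(x)\leq 4Ax^3,\\
12Ax(x-1)\leq f''(x)\leq 12Ax^2.
\end{gathered}
\end{equation}
In particular, the differences $f(x)-f(x-1)$ with $x\in\N$ are positive, increasing, and at most $4Ax^3$.

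\subsection{Large integers}

\begin{proposition}\label{prop:large}
Every integer $n\geq 10^{17}$ is a sum of $107$ values of $f$.
\end{proposition}

\begin{proof}
Let $a$ be the largest multiple of $29$ with $140Aa^4\leq n$. Since $1015=35\cdot 29$ and $140A\cdot 1015^4<10^{17}$, we have $a>1000$. Hence
\[
140Aa^4\leq n<140A(a+29)^4<160Aa^4.
\]
Put
\[
\Phi(t):=96f(a)+6f''(a)t+3At^2.
\]
By \eqref{eqn:bounds} we have $\Phi(a^2/2)<133Aa^4$ and $\Phi(a^2)>170Aa^4$, and $0<\Phi'(t)\leq 78Aa^2$ for $0\leq t\leq a^2$. There is therefore a real number $b_0\in(a^2/2,a^2)$ with $\Phi(b_0)=n-12$.

We claim that there are an odd integer $b\in[b_0-522,b_0)$ and an integer $0\leq r\leq 11$ with
\begin{equation}\label{eqn:congruence}
n-r-96f(a)-6f''(a)b\equiv 12A\pmod{24A}.
\end{equation}
Note that $6f''(a)$ and $12A$ are integers. Increasing $b$ by $2$ lowers the left-hand side by $12f''(a)$, and
\begin{align*}
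12f''(a)&=4\left(870a^2-840a+179\right), & 24A&=4\cdot 145 &&\text{if } f=f_{600},\\
12f''(a)&=12\left(1566a^2-1512a+283\right), & 24A&=12\cdot 261 &&\text{if } f=f_{120}.
\end{align*}
Because $29\mid a$, the first bracket is congruent to $179$ modulo $145$ and the second to $283$ modulo $261$. Both are units. So $\delta:=\gcd(12f''(a),24A)$ equals $4$ or $12$, respectively, and $24A/\delta\leq 261$. Choose $0\leq r<\delta$ so that \eqref{eqn:congruence} holds modulo $\delta$ for all odd $b$. The interval $[b_0-522,b_0)$ contains $261$ consecutive odd integers, and one of them then satisfies \eqref{eqn:congruence}. This proves the claim.

By \eqref{eqn:congruence}, the number
\[
c:=\frac{n-r-96f(a)-6f''(a)b}{12A}=\frac{b^2}{4}+\frac{n-r-\Phi(b)}{12A}
\]
is an odd integer. Moreover $a^2/3\leq b\leq a^2$, and
\[
0<n-r-\Phi(b)\leq 12+522\cdot 78Aa^2\leq 41000Aa^2\leq \frac{Aa^4}{9}\leq Ab^2 .
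\]
Thus $b^2/4<c\leq b^2/3$, and Lemma \ref{lem:96} writes $n-r$ as a sum of $96$ values. It remains to add $r\leq 11$ copies of $f(1)=1$.
\end{proof}

\subsection{The remaining integers}

The next proposition reduces the range below $10^{17}$ to a short interval.

\begin{proposition}\label{prop:middle}
Let $n_0\geq 0$ and $s\geq 98$. If $(s,4000A)$ is admissible, then every integer $n\geq n_0$ is a sum of $s+9$ values of $f$.
\end{proposition}

\begin{proof}
For $x\geq 10$ we have $f(x)\geq \frac45Ax^4$ by \eqref{eqn:bounds}. So if $(t,4Ax^3)$ is admissible for an integer $x\geq 10$, then Lemma \ref{lem:ascent} shows that $(t+1,4Ay^3)$ is admissible whenever $y^3\leq x^3+x^4/5$. This inequality holds for each of the nine pairs of consecutive terms $x,y$ in the list
\[
10,\ 14,\ 21,\ 36,\ 72,\ 170,\ 500,\ 2000,\ 14000,\ 190000.
\]
Since $4A\cdot 190000^3>10^{17}$, the pair $(s+9,10^{17})$ is admissible. Proposition \ref{prop:large} covers the larger integers.
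\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
Let $f=f_{600}$. For $n<947$ the only positive values available are $1$ and $120$. Hence $n=120j+r$ with $0\leq r\leq 119$ needs exactly $j+r$ summands. Either $j\leq 6$, or $j=7$ and $r\leq 106$. So $j+r\leq 125$, with equality only for $n=839$.

Next let $1\leq K\leq 6$ and $n\geq 947K$, and let $\rho$ be the least nonnegative residue of $n$ modulo $120$. If $\rho\leq 119-13K$, put $k=0$. Otherwise let $k\leq K$ be the least integer with $\rho+13k\geq 120$. Since $947\equiv -13\pmod{120}$, in both cases
\[
n=947k+120j+r\qquad\text{with } j\geq 0 \text{ and } 0\leq r\leq 119-13K.
\]
As $k+j\leq n/120$, the number of summands in this representation is at most
\begin{equation}\label{eqn:cost}
\left\lfloor n/120\right\rfloor+119-13K.
\end{equation}
For $K\leq 5$ and $n<947(K+1)$, this is at most $126-5K\leq 121$. This deals with $947\leq n<5682$.

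Now put $n_0=5682$ and $K=6$. For $n<n_0+2705$ the bound \eqref{eqn:cost} is at most $69+41=110$, so $(110,2705)$ is admissible. We apply Lemma \ref{lem:ascent} with $x=4,5,6,8$ in turn, for which $f(x)-f(x-1)$ equals $2705$, $6333$, $12291$, $33517$. This gives the admissible pairs
\[
(111,6357),\qquad (112,16342),\qquad (113,38618),\qquad (114,115570).
\]
Since $115570>4000A$, Proposition \ref{prop:middle} shows that every $n\geq 5682$ is a sum of $123$ values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
Let $f=f_{120}$. An integer $n=600j+r<4983$ with $0\leq r\leq 599$ needs exactly $j+r$ summands. Either $j\leq 7$, or $j=8$ and $r\leq 182$. So $j+r\leq 606$, with equality only for $n=4799$.

Put $n_0=4983$, and note that $n_0\equiv 183\pmod{600}$. Given $n\geq n_0$, put $k=0$ if the least nonnegative residue of $n$ modulo $600$ is below $183$, and $k=1$ otherwise. Then $n=4983k+600j+r$ with $j\geq 0$ and $0\leq r\leq 416$. For $n<n_0+70000$ this uses at most $124+416$ summands, so $(540,70000)$ is admissible. Lemma \ref{lem:ascent} with $x=6$ and $x=8$, where the differences are $66171$ and $180713$, gives the admissible pairs $(541,189676)$ and $(542,604084)$. Since $604084>4000A$, Proposition \ref{prop:middle} shows that every $n\geq 4983$ is a sum of $551$ values.
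\end{proof}

\section{The $16$-cell}\label{sec:sixteen}

In this section $f=f_{16}$ and $W(x):=3f(x)=x^4+2x^2$. As usual $e(t):=e^{2\pi it}$, and implied constants may depend on $\eps>0$. The factorizations $W-3=(x^2-1)(x^2+3)$, $W-24=(x^2-4)(x^2+6)$, and $W=x^2(x^2+2)$ show that
\begin{equation}\label{eqn:mod32}
f(x)\equiv\begin{cases}1\pmod{32}&\text{if $x$ is odd},\\ 8\pmod{32}&\text{if } x\equiv 2\pmod 4,\\ 0\pmod{32}&\text{if } 4\mid x.\end{cases}
\end{equation}
The residues modulo $32$ of the sums of five values with at least one odd argument therefore form the set
\[
\mathcal R:=\{1,2,3,4,5,9,10,11,12,17,18,19,25,26\}.
\]

\subsection{The singular series}

For $l\in\Z$ put
\[
S(q,a):=\sum_{x=1}^q e\!\left(\frac{aW(x)}{q}\right),\qquad
T_l(q):=\sum_{\substack{1\leq a\leq q\\ (a,q)=1}}\left(\frac{S(q,a)}{q}\right)^{5}e\!\left(-\frac{3la}{q}\right),
\]
and $\mathfrak S(l):=\sum_{q\geq 1}T_l(q)$.

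\begin{lemma}\label{lem:series}
Uniformly in $l$ we have $\sum_q q^{1/6}|T_l(q)|\ll 1$. If the residue of $l$ modulo $32$ lies in $\mathcal R$, then $\mathfrak S(l)\gg 1$.
\end{lemma}

\begin{proof}
Let $p$ be a prime not dividing $a$. Weil's bound gives $|S(p,a)|\leq 3\sqrt p$. For $k\geq 2$ put $j=\lfloor k/2\rfloor$ and write $x=y+p^{k-j}z$. Summing over $z$ shows that $|S(p^k,a)|$ is at most $p^{k-j}$ times the number of roots of $W'(y)=4y(y^2+1)$ modulo $p^j$. There are at most $3$ roots if $p$ is odd, and at most $8$ if $p=2$. Hence
\[
T_l(p)\ll p^{-3/2},\qquad T_l(p^k)\ll p^{k-5\lfloor k/2\rfloor}\quad (k\geq 2),
\]
and so $\sum_{k\geq 1}p^{k/6}|T_l(p^k)|\ll p^{-4/3}$. Since $T_l$ is multiplicative, the first assertion follows. We also obtain $\mathfrak S(l)=\prod_p\sigma_p$, where
\[
\sigma_p=\lim_{k\to\infty}p^{-4k}\,\#\Big\{x\in(\Z/p^k\Z)^5:\ \sum_{i=1}^5W(x_i)\equiv 3l \Big\}=1+O\big(p^{-4/3}\big).
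\]

It remains to bound each $\sigma_p$ below by a positive number depending only on $p$. By Hensel's lemma, for odd $p$ it suffices to find a solution modulo $p$ with $p\nmid W'(x_1)$. For $p=2$ it suffices to find a solution modulo $2^7$ with $x_1$ odd, because then $2^3\,\|\,W'(x_1)$.

For $p=2$, the hypothesis on $l$ gives a solution modulo $32$ with $x_1$ odd. It can be corrected modulo $128$ by changing $x_1$, since $W(1),W(3),W(5),W(7)\equiv 3,99,35,67\pmod{128}$. For $p=3$ take $x=(1,0,0,0,0)$.

For $p\geq 5$ let $\mathcal V$ be the image of $W$ modulo $p$. By the Cauchy--Davenport inequality $|X+Y|\geq\min(p,|X|+|Y|-1)$, the fourfold sumset of $\mathcal V$ has at least $\min(p,4|\mathcal V|-3)$ elements. For $p=5,7,11$ the set $\mathcal V$ contains $\{0,3\}$, $\{0,1,3\}$, $\{0,2,3,4\}$, respectively. The fourfold sumset is then all of $\Z/p\Z$, and we take $x_1=1$. For $p\geq 13$ we have $4|\mathcal V|\geq p+1$, so the fourfold sumset misses at most two residues. The at least $p-3>8$ residues $x_1$ with $p\nmid W'(x_1)$ give at least three values of $W(x_1)$, and one of them extends to a solution.
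\end{proof}

\subsection{Eleven summands}

As in \cite{KW}, we restrict three of the variables to a hyperplane. If $m=u^2+uv+v^2$, then $u^2+v^2+(u+v)^2=2m$ and $u^4+v^4+(u+v)^4=2m^2$. Hence
\begin{equation}\label{eqn:triple}
f(u)+f(v)+f(u+v)=h(m):=\tfrac13\left(2m^2+4m\right).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main} (3)]
If $i,j\in\N_0$ and $i+8j\equiv 31\pmod{32}$, then $i+j\geq 10$. By \eqref{eqn:mod32}, every $n\equiv 31\pmod{32}$ needs at least ten summands.

For the upper bound, let $n$ be large and put $P=(3n)^{1/4}$ and $Q=P^{1/100}$. For $\rho\in\{0,1,3\}$ let $\mathcal M_\rho$ be the set of integers $m\leq\sqrt n/4$ with $m\equiv\rho\pmod 8$ which have the form $u^2+uv+v^2$ with $u,v\in\N$. Each $m$ has $O(m^\eps)$ such representations. Taking $(u,v)$ congruent to $(0,0)$, $(1,0)$, or $(1,1)$ modulo $8$, we find that $|\mathcal M_\rho|\gg P^{2-\eps}$.

On $\mathcal M_0$, $\mathcal M_1$, $\mathcal M_3$ the function $h$ is congruent to $0$, $2$, $10$ modulo $32$, respectively. The translates of $\mathcal R$ by $0$, $2$, $4$, and $20$ cover $\Z/32\Z$. We may therefore fix $\rho_1,\rho_2$ so that, for all $m_i\in\mathcal M_{\rho_i}$, the integer
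\[
l=n-h(m_1)-h(m_2)
\]
has its residue in $\mathcal R$. Note that $n/2\leq l\leq n$. Put
\[
F(\theta):=\sum_{1\leq x\leq P}e(\theta W(x)),\qquad E_i(\theta):=\sum_{m\in\mathcal M_{\rho_i}}e(3\theta h(m)).
\]
By \eqref{eqn:triple} and orthogonality, it suffices to show that
\begin{equation}\label{eqn:count}
\int_{\R/\Z}F(\theta)^5E_1(\theta)E_2(\theta)e(-3n\theta)\,d\theta>0 .
\end{equation}
Let $\mathfrak M$ be the union of the disjoint arcs $|\theta-a/q|\leq QP^{-4}$ with $q\leq Q$ and $(a,q)=1$, and let $\mathfrak m$ be its complement.

On $\mathfrak M$, with $\theta=a/q+\eta$, splitting $x$ into residue classes modulo $q$ gives
\[
F(\theta)=q^{-1}S(q,a)I(\eta)+O(Q^2),\qquad I(\eta):=\int_0^Pe(\eta x^4)\,dx\ll\min\big(P,|\eta|^{-1/4}\big).
\]
Here dropping the term $2\eta x^2$ from the phase costs only $O(|\eta|P^3)$. The measure of $\mathfrak M$ is $O(Q^3P^{-4})$. Since $3l\leq P^4$, the classical singular integral for five fourth powers is
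\[
\int_\R I(\eta)^5e(-3l\eta)\,d\eta=\Gamma(5/4)^4(3l)^{1/4}
\]
(see \cite[Chapter 4]{Davenport}), and the range $|\eta|>QP^{-4}$ contributes $O(PQ^{-1/4})$ to it. Lemma \ref{lem:series} now gives
\[
\int_{\mathfrak M}F(\theta)^5e(-3l\theta)\,d\theta=\Gamma(5/4)^4\,\mathfrak S(l)(3l)^{1/4}+O\big(Q^5+PQ^{-1/6}\big)\gg P .
\]
Summing over $m_1$ and $m_2$, we see that $\mathfrak M$ contributes $\gg P^{5-2\eps}$ to \eqref{eqn:count}.

If $\theta\in\mathfrak m$, then Dirichlet's theorem gives a reduced fraction $a/q$ with $Q<q\leq P^4/Q$ and $|\theta-a/q|\leq q^{-2}$. Weyl's inequality \cite[Lemma 2.4]{Vaughan} yields
\[
F(\theta)\ll P^{1+\eps}\left(q^{-1}+P^{-1}+qP^{-4}\right)^{1/8}\ll P^{1+\eps}Q^{-1/8}.
\]
Furthermore, $\int_{\R/\Z}|E_i|^2|F|^4\,d\theta$ counts the solutions of
\[
2(m-m')(m+m'+2)=W(x_1)+W(x_2)-W(x_3)-W(x_4)
\]
with $m,m'\in\mathcal M_{\rho_i}$ and $1\leq x_k\leq P$. For each choice of the $x_k$, the divisor bound allows $O(P^\eps)$ pairs with $m\neq m'$. If $m=m'$, there are $O(P^2)$ choices of $m$, and the factorization $W(x)-W(y)=(x-y)(x+y)(x^2+y^2+2)$ allows $O(P^{2+\eps})$ choices of the $x_k$. So the integral is $O(P^{4+\eps})$. By the Cauchy--Schwarz inequality, $\mathfrak m$ contributes $O(P^{5+2\eps}Q^{-1/8})$ to \eqref{eqn:count}. Taking $\eps=10^{-4}$ proves \eqref{eqn:count} for large $n$.
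\end{proof}

\section{Large dimensions}\label{sec:larged}

\begin{proof}[Proof of Theorem \ref{thm:main} (4)]
We begin with the simplex. Its positive values are $a_j:=\binom{d+j}{j}$ for $j\geq 0$, and $a_j=(1+d/j)a_{j-1}$. Consider
\[
n:=a_J-1=\sum_{j=1}^J\frac dj\,a_{j-1}.
\]
Only $a_0,\dots,a_{J-1}$ can occur in a representation of $n$. A shortest representation uses $a_{j-1}$ at most $d/j$ times, because $1+d/j$ copies could be replaced by the single value $a_j$. By the displayed formula, it must then use each $a_{j-1}$ exactly $d/j$ times. So $n$ needs $dH_J$ summands.

We turn to the cross-polytope. Put $b_j:=f_{\beta^d}(j+1)$, so that $b_{-1}=0$ and $b_0=1$, and the $b_j$ are increasing. By \eqref{eqn:families}, the series $B(z)=\sum_{j\geq 0}b_jz^j$ satisfies $(1-z^2)B'=(2d+2z)B$. Comparing coefficients gives
\begin{equation}\label{eqn:recurrence}
q_jb_{j-1}+b_{j-2}-b_j=0\qquad (j\geq 1),\qquad\text{where } q_j:=2d/j.
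\end{equation}
Put $K:=5J^2$. For $j\leq J$ the number $q_j$ is an integer, and $q_j\geq K$ by hypothesis. Consider
\[
n:=\sum_{j=1}^J(q_j-K)b_{j-1}.
\]
Summing \eqref{eqn:recurrence} gives $\sum_{j=1}^Jq_jb_{j-1}=b_J+b_{J-1}-1$, so $n<b_J$. A shortest representation therefore has the form $n=\sum_{j=1}^Jc_jb_{j-1}$, with $c_j\in\N_0$ and $\sum c_j\leq\sum(q_j-K)\leq 2dJ$.

Every integer relation among $b_0,\dots,b_{J-1}$ is an integer combination of the relations \eqref{eqn:recurrence} with $1\leq j\leq J-1$, as one sees by eliminating $b_{J-1},\dots,b_1$ in turn. Hence there are integers $t_j$, with $t_0=t_J=t_{J+1}=0$, such that
\begin{equation}\label{eqn:digits}
c_j-(q_j-K)=q_jt_j+t_{j+1}-t_{j-1}\qquad(1\leq j\leq J).
\end{equation}
Let $T:=\max|t_j|$. At an index $1\leq j\leq J$ where the maximum is attained, \eqref{eqn:digits} gives $(q_j-2)T\leq 2dJ$. Since $q_j-2\geq q_j/2\geq d/J$, we get $T\leq 2J^2$. If some $t_j$ were negative, then \eqref{eqn:digits} would give $c_j\leq 2T-K<0$. So all $t_j$ are nonnegative, and summing \eqref{eqn:digits} yields
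\[
\sum_{j=1}^Jc_j=\sum_{j=1}^J(q_j-K)+\sum_{j=1}^Jq_jt_j-t_1\geq 2dH_J-5J^3. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:vertices}]
Take $d=J!$ with $J\geq 6$, so that $2d\geq 5J^3$. As $J\to\infty$ we have $H_J\sim\log J\sim\log\log d$ and $J^3=o(d)$. Since $V(\alpha^d)=d+1$ and $V(\beta^d)=2d$, the claim follows from Theorem \ref{thm:main} (4).
\end{proof}

\end{document}
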